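\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*),font=\upshape}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\dz}[1]{\lVert #1\rVert_{\Z}}

\begin{document}

\title{A power gap above the Fisher type bound for $2s$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nontrivial $2s$-$(v,k,\lambda)$ design has at least $\binom vs$ blocks, and Xiang proved that for $s\geq2$ only two Witt designs have exactly this many. We show that no other design comes close. Apart from the Witt designs, the number of blocks is at least $(1+cv^{-5/2})\binom vs$, where $c>0$ is an absolute constant. For fixed $s\geq4$ it is at least $\binom vs+v^{s-1-\gamma-o(1)}$, where $\gamma=1/(2\lfloor s/2\rfloor-2)$, and this is the best exponent that Delsarte's linear programming bound can give. The proofs measure the distance from the zeros of the Wilson polynomials to the integers, by discrete Sturm comparison, perturbation of Jacobi matrices, and the subspace theorem.
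\end{abstract}

\maketitle

\section{Introduction}

A \emph{$t$-$(v,k,\lambda)$ design} is a list of $k$-subsets of a $v$-set, its \emph{blocks}, that covers each $t$-subset exactly $\lambda\geq1$ times. We write $b$ for the number of blocks, counted with multiplicity. When $k=t$ or $k\geq v-t$, all $k$-subsets occur equally often, so we call the design \emph{nontrivial} when $t<k<v-t$.

In 1975, Ray-Chaudhuri and Wilson \cite{RW} extended inequalities of Fisher and Petrenjuk by showing that a nontrivial $2s$-design has $b\geq\binom vs$. A design with $b=\binom vs$ is \emph{tight}. For $s\geq2$, tight designs were studied by Peterson \cite{Peterson}, Bannai \cite{Bannai}, Enomoto, Ito and Noda \cite{EIN}, Bremner \cite{Bremner}, Dukes and Short-Gershman \cite{DS}, and Xiang \cite{Xiang8}. Xiang completed the classification in 2023.

\begin{theorem}[Xiang \cite{Xiang}]\label{thm:xiang}
Let $s\geq2$. A nontrivial $2s$-design satisfies $b\geq\binom vs+1$, unless it is the Witt $4$-$(23,7,1)$ design or its complement.
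\end{theorem}

We know of no earlier improvement of the term $+1$ that applies to all parameters. The corresponding question for spherical designs was taken up recently by Glazyrin and Nozaki \cite{GN}, who exclude an excess of one point for small strengths and in large dimensions. In this paper, the term $+1$ is replaced by a quantity that is smaller than $\binom vs$ only by a bounded power of $v$.

\begin{theorem}[Main result, uniform form]\label{thm:uniform}
There is an effectively computable absolute constant $c>0$ with the following property. Every nontrivial $2s$-$(v,k,\lambda)$ design with $s\geq2$, other than the two Witt designs, satisfies
\[
 b\geq\bigl(1+c\,v^{-5/2}\bigr)\binom vs .
\]
If $s\geq5$, it also satisfies $b\geq\bigl(1+c\,(v-2k)^2/(sv^3)\bigr)\binom vs$.
\end{theorem}

When $s$ is fixed, we obtain a larger gap, and we determine exactly how far linear programming can go. Let $L(s,v,k)$ be Delsarte's linear programming lower bound for $b$, recalled in Section~\ref{sec:lp}.

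\begin{theorem}[Main result, fixed strength]\label{thm:sharp}
Let $s\geq4$ and $\gamma:=1/(2\lfloor s/2\rfloor-2)$.
\begin{enumerate}
\item For every $\varepsilon>0$ there is a $v_0=v_0(s,\varepsilon)$ such that every nontrivial $2s$-$(v,k,\lambda)$ design with $v\geq v_0$ satisfies
\[
 b\geq\binom vs+v^{s-1-\gamma-\varepsilon}.
\]
The same lower bound holds for $L(s,v,k)$ whenever $v\geq v_0$ and $2s<k\leq v/2$.
\item There are infinitely many odd $v$ for which $L\bigl(s,v,\frac{v-1}2\bigr)\leq\binom vs+O_s(v^{s-1-\gamma})$.
\end{enumerate}
\end{theorem}

For $s=2,3$ we prove that the excess is $\gg v^{(s-1)/2}$, the Witt designs again excepted (Proposition~\ref{prop:rank}).

Johnson's bound in coding theory \cite{Johnson} typically improves the sphere packing bound for length $n$ by a relative amount of order $1/n$. The analogous statement for designs would be $b\geq\binom vs+c_sv^{s-1}$. Theorem~\ref{thm:uniform} proves it for $s\geq5$ when $k/v$ stays away from $1/2$. By Theorem~\ref{thm:sharp}(ii), Delsarte's bound cannot prove it for all $k$. That part of the theorem concerns the linear program and does not construct designs, so we leave open whether the statement holds for designs with $k/v$ close to $1/2$. We have not computed $c$, and $v_0$ is ineffective.

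\subsection{Zeros of the Wilson polynomials}

By \cite{Delsarte,RW}, the intersection numbers of a tight $2s$-design are the zeros of the \emph{Wilson polynomial} of degree $s$ attached to $(v,k)$. Hence these zeros are integers. In 1977, Bannai \cite{Bannai} expanded the zeros in terms of those of the Hermite polynomial, and compared the sums of pairs of opposite zeros. This gave finiteness for each fixed $s\geq5$. In 2013, Dukes and Short-Gershman \cite{DS} made his estimates explicit for $s\leq9$. Xiang \cite{Xiang} instead combined the integrality of the coefficients of the polynomial with that of the parameters $\lambda_i$ of the design. He finished with prime gap estimates and a computer search.

Xiang's argument starts from the exact equality $b=\binom vs$, which is not available to us. We return to the zeros, and estimate them uniformly in $s$. Theorem~\ref{thm:xiang} is used only for $s\leq4$ and for finitely many other pairs $(s,v)$. In particular, for large $s$ we obtain a new proof of it, with no prime gaps and no computer.

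\subsection{Strategy and organization}

Let $E$ be the sum of the distances from the zeros to the nearest integers. Section~\ref{sec:lp} shows that the relative excess of $b$ over $\binom vs$ is at least $E/(2sv)$. It remains to bound $E$ from below. The central zeros are spaced about $\pi/\omega$ apart, where $\omega=\sqrt{s(v-s)}/k$, and the argument depends on this spacing.
\begin{enumerate}
\item If $\omega>1$, a derived design already gives the result.
\item If $\omega\leq1$ and $\omega s^2$ is large, a discrete Sturm comparison finds two zeros whose difference is far from an integer (Section~\ref{sec:sturm}). Best \cite{Best} used the spacing of zeros in a similar spirit for perfect codes.
\item If $\omega s^{3/2}$ is small, we prove a version of Bannai's formula for sums of opposite zeros with an error term uniform in $s$ (Section~\ref{sec:hermite}).
\end{enumerate}
For large $s$ these ranges cover all parameters. Section~\ref{sec:fixed} treats fixed $s$, where a small $E$ forces a good simultaneous rational approximation to the Hermite zeros. The theorems of Schmidt and Dirichlet then give the two halves of Theorem~\ref{thm:sharp}. The pieces are assembled in Section~\ref{sec:proof}.

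\begin{notation}
Passing to complements, we assume throughout that $s\geq2$ and $2s<k\leq v/2$. Put
\[
 u:=v-2k,\quad \kappa:=k(v-k),\quad \Lambda:=s(v-s),\quad
 \omega:=\frac{\sqrt\Lambda}{k},\quad \sigma:=\frac{\kappa}{v^{3/2}},\quad \tau:=\frac{u^2-1}{v^2}.
\]
Then $k/(2\sqrt v)\leq\sigma\leq k/\sqrt v$, $\sigma^2\leq v/16$, $\sigma\omega\asymp\sqrt s$ and $|\tau|\leq1$. The distance from $x$ to $\Z$ is $\dz x$. Rising and falling factorials are $x^{\overline n}$ and $x^{\underline n}$. Implied constants are absolute unless stated otherwise, and $f\asymp g$ includes the assertion that $f/g$ is positive.
\end{notation}

\section{From the zeros to the number of blocks}\label{sec:lp}

This section recalls Delsarte's bound and the Wilson polynomial, and reduces our problem to a statement about zeros.

\subsection{Delsarte's bound and the Wilson polynomial}

For a measure $\nu$ on $\{0,\dots,k\}$, write $\nu_y$ for its mass at $y$ and $\nu(f):=\sum_y\nu_yf(y)$. Let
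\[
 \mu_y:=\binom ky\binom{v-k}y\Big/\binom vk .
\]
Let $Q_0,\dots,Q_k$ be the orthogonal polynomials of $\mu$, normalized by $Q_j(0)=\mu(Q_j^2)=\binom vj-\binom v{j-1}$. Call a probability measure $\nu$ on $\{0,\dots,k\}$ \emph{feasible} if $\nu(Q_j)=0$ for $1\leq j\leq2s$ and $\nu(Q_j)\geq0$ for $2s<j\leq k$. The equalities say that $\nu(f)=\mu(f)$ whenever $\deg f\leq2s$. Define
\[
 L(s,v,k):=\min_{\nu\text{ feasible}}\frac1{\nu_0},\qquad \Delta:=L(s,v,k)\Big/\binom vs-1 .
\]
For two independent random blocks $U,U'$ of a $2s$-design, the distribution of $|U\setminus U'|$ is feasible \cite{Delsarte}, and its mass at $0$ is at least $1/b$. Therefore
\begin{equation}\label{eq:delsarte}
 b\geq L(s,v,k)=(1+\Delta)\binom vs .
\end{equation}

The kernel $K_j:=Q_0+\dots+Q_j$ satisfies $\mu(K_jf)=f(0)$ for $\deg f\leq j$, and $K_j(0)=\binom vj$. If $\nu\geq0$ agrees with $\mu$ up to degree $2j$, then $\nu_0K_j(0)^2\leq\nu(K_j^2)=K_j(0)$. This is the Fisher type bound $\nu_0\leq1/\binom vj$.

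Let $P_j$ be the monic orthogonal polynomials of the measure $y\mu_y$. The reproducing property gives $K_j=\binom vjP_j/P_j(0)$. Put $\Psi:=P_s$. Then $\Psi(k-x)$ is a multiple of the Wilson polynomial; explicitly \cite[Section 2]{Xiang},
\begin{equation}\label{eq:wilson}
 (-1)^s\Psi(k-x)=\sum_{i=0}^s(-1)^i\alpha_i\,x^{\underline{s-i}},\qquad
 \alpha_i:=\binom si\frac{(k-s)^{\overline i}(k-s+1)^{\overline i}}{(v-2s+1)^{\overline i}} .
\end{equation}
Let $\xi_1<\dots<\xi_s$ be the zeros of $\Psi$, and put
\[
 E:=\dz{\xi_1}+\dots+\dz{\xi_s}.
\]
By the general theory of orthogonal polynomials \cite[Chapters I and II]{Chihara}, the zeros lie in $(1,k)$ and interlace with those of $P_{s-1}$, and there is an integer strictly between any two of them.

The $P_j$ are Hahn polynomials in $y-1$ with parameters $(\alpha,\beta,N)=(k-v,-k-1,k-1)$. We need two standard formulas \cite[Section 9.5]{KLS}. The first is the difference equation
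\begin{equation}\label{eq:difference}
 B(y)\Psi(y+1)+A(y)\Psi(y-1)=M(y)\Psi(y),
\end{equation}
where $A(y):=y(y-1)$, $B(y):=(k-y)(v-k-y)$ and $M:=A+B-\Lambda$. The second is the recurrence $yP_j=P_{j+1}+a_jP_j+\beta_jP_{j-1}$, where, with $\kappa_j:=(k-j)(v-k-j)$,
\begin{equation}\label{eq:recurrence}
 a_j=\frac{v+1}4\left(1-\frac{u^2-1}{(v-2j)^2-1}\right),\qquad
 \beta_j=\frac{j(v-j+1)\,\kappa_{j-1}\kappa_j}{(v-2j)(v-2j+1)^2(v-2j+2)} .
\end{equation}
Thus the $\xi_i$ are the eigenvalues of the symmetric tridiagonal matrix $J$ with diagonal $a_0,\dots,a_{s-1}$ and off-diagonal $\sqrt{\beta_1},\dots,\sqrt{\beta_{s-1}}$. The trace telescopes to
\begin{equation}\label{eq:trace}
 4\sum_i\xi_i=s(v+1)-\frac{s(u^2-1)}{v-2s+1}.
\end{equation}

\subsection{Two lower bounds for $\Delta$}

The first bound is the Fisher type bound for a twice derived design.

\begin{lemma}\label{lem:derived}
If $\omega>1$, then $\Delta>1/k$.
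\end{lemma}

\begin{proof}
Let $\nu$ be feasible. Multiply $\mu$ and $\nu$ by $v(v-1)(k-y)(k-1-y)/(k(k-1))^2$. The first becomes the measure $\mu$ for the parameters $(v-2,k-2)$, and the second is nonnegative and agrees with it up to degree $2s-2$. Hence $\nu_0\,v(v-1)/(k(k-1))\leq1/\binom{v-2}{s-1}$. Since $v(v-1)\binom{v-2}{s-1}=\Lambda\binom vs$, we get $1+\Delta\geq\Lambda/(k(k-1))>k/(k-1)$.
\end{proof}

For the second bound, we split a double zero of $\Psi^2$ into the two neighboring integers. This is a known device; see \cite{BDS} for its use in Hamming spaces.

\begin{proposition}\label{prop:gap}
We have $\displaystyle\Delta\geq\frac{vE}{8sk^2}\geq\frac{E}{32s\sigma^2}\geq\frac{E}{2sv}$.
\end{proposition}

\begin{proof}
Division by $y\Psi$ shows that the interpolation rule with nodes $0,\xi_1,\dots,\xi_s$ is exact up to degree $2s$:
\begin{equation}\label{eq:radau}
 \mu(f)=w_0f(0)+\sum_{i=1}^sw_if(\xi_i)\qquad(\deg f\leq2s).
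\end{equation}
Taking $f=K_s$ gives $w_0=1/\binom vs$. Put $\Psi_i:=\Psi/(y-\xi_i)$ and $h:=\mu(yP_{s-1}^2)$. By \eqref{eq:radau}, the $\Psi_i$ are pairwise orthogonal for $y\mu_y$, and
\begin{equation}\label{eq:weights}
 h_i:=\mu(y\Psi_i^2)=\xi_iw_i\Psi'(\xi_i)^2 .
\end{equation}
Write $P_{s-1}=\sum_ic_i\Psi_i$. Leading coefficients give $\sum_ic_i=1$, and $h=\mu(y\Psi_iP_{s-1})=c_ih_i$. So
\begin{equation}\label{eq:sumone}
 \sum_i h/h_i=1 .
\end{equation}

By orthogonality, $\mu(P_sP_{s-1})$ equals both $P_{s-1}(0)\mu(P_s)$ and $P_s(0)\mu(P_{s-1})+h$. Moreover, $\mu(P_j)=P_j(0)/\binom vj$ and $\mu(\Psi^2)=w_0\Psi(0)^2$. Therefore
\begin{equation}\label{eq:ratio}
 \frac{h}{w_0\Psi(0)^2}=\left|\frac{P_{s-1}(0)}{P_s(0)}\right|\frac{v-2s+1}{s}\geq\frac{v}{2sk},
\end{equation}
since $|P_s(0)|\leq k|P_{s-1}(0)|$ by interlacing.

Fix $i$, let $n:=\lfloor\xi_i\rfloor\geq1$, and put $f:=(y-n)(y-n-1)\Psi_i^2$. Then $f\geq0$ on $\Z$, $0<f(0)\leq2\Psi(0)^2$, and $f(\xi_i)\leq-\frac12\dz{\xi_i}\Psi'(\xi_i)^2$. For an optimal $\nu$, \eqref{eq:radau} and \eqref{eq:weights} give
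\[
 \nu_0f(0)\leq\nu(f)\leq w_0f(0)-\frac{h_i\dz{\xi_i}}{2k}.
\]
Hence $\Delta\geq1-\nu_0/w_0\geq h_i\dz{\xi_i}/(4kw_0\Psi(0)^2)$. Solve for $\dz{\xi_i}$, sum over $i$, and apply \eqref{eq:sumone} and \eqref{eq:ratio}. This yields $E\leq8sk^2\Delta/v$. The other two inequalities follow from the bounds on $\sigma$.
\end{proof}

\section{Closely spaced zeros}\label{sec:sturm}

The aim of this section is to prove $E\gg1$ when $\omega\leq1$ and $\omega s^2$ is large. We find an interval on which \eqref{eq:difference} behaves like the equation of a sine wave whose half period is near an integer plus $\frac12$.

We begin with a separation property, which is known for many discrete orthogonal polynomials \cite{KZ}.

\begin{lemma}\label{lem:mesh}
Any two zeros of $\Psi$ differ by more than $1$.
\end{lemma}

\begin{proof}
At a zero $\xi$, both $A$ and $B$ are positive, and $B(\xi)\Psi(\xi+1)=-A(\xi)\Psi(\xi-1)$. If $\Psi(\xi-1)=0$, repeated use of \eqref{eq:difference} makes all of $\xi-2,\xi-3,\dots$ zeros, which is absurd. So $\Psi(\xi-1)\Psi(\xi+1)<0$. Thus no two zeros differ by exactly $1$, and $(\xi-1,\xi+1)$ contains an odd number of zeros.

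Suppose that $\xi$ is the least zero with another zero in $(\xi,\xi+1)$. There is no zero in $(\xi-1,\xi)$, so $[\xi,\xi+1)$ contains three zeros. It then contains two integers, a contradiction.
\end{proof}

\subsection{Choice of an interval}

Put
\[
 q(y):=\frac{A(y)B(y-1)}{M(y)M(y-1)} .
\]

\begin{lemma}\label{lem:window}
There is an absolute constant $C_1$ such that, if $C_1s^{-2}\leq\omega\leq1$, the following holds for some integer $m\geq4$ and some real $y_*$. On $I:=[y_*-3m,y_*+3m]$ we have $A,B,M\asymp k^2$, and
\[
 q(y)=\frac1{4\cos^2\phi(y)}\quad\text{with}\quad m+\frac13\leq\frac{\pi}{\phi(y)}\leq m+\frac23 .
\]
\end{lemma}

\begin{proof}
The hypothesis forces $s^2\geq C_1$, so $s$ may be assumed large. Note that $v/k^2\asymp\omega^2/s$. Put $\Lambda_1:=\Lambda+(v+1)/2$, so that $\Lambda_1\asymp\omega^2k^2$ and $\Lambda_1\leq2k^2$. Let $x:=y-\frac12$, and introduce $\zeta$ by
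\[
 x=\frac{\kappa-\Lambda}{v+1+2\zeta},\qquad -\frac k{20}\leq\zeta\leq2k .
\]
Since $s<k/2\leq v/4$, we have $\Lambda\leq\frac34\kappa$. So the value $x_0$ of $x$ at $\zeta=0$ lies in $[k/9,k]$. It follows that $x$, $x+\zeta$ and $x+2\zeta$ are all $\asymp k$, and that $-d\zeta/dx\asymp v/k$. For $\zeta\geq0$ we have $|dx/d\zeta|\leq\frac12$, hence $x+\zeta\geq x_0$.

Direct expansion gives
\begin{gather*}
 A(y)=x^2-\tfrac14,\qquad B(y-1)=x^2+2x\zeta+\Lambda_1-\tfrac14,\\
 M(x\pm\tfrac12)=2x(x+\zeta)+\tfrac12\pm\bigl(2x-\tfrac{v+1}2\bigr).
\end{gather*}
Also $B(y)=B(y-1)+O(v)$. As $v\ll k^2/s$, we obtain $A(y),B(y),M(y)\asymp k^2$ and
\begin{equation}\label{eq:G}
 4q(y)-1=G(x)+O(\omega^4/s^2),\qquad G(x):=\frac{\Lambda_1-\zeta^2}{(x+\zeta)^2}.
\end{equation}
Differentiating,
\begin{equation}\label{eq:Gprime}
 |G'(x)|\ll\frac vk\left(\frac{|\zeta|}{k^2}+\frac{\Lambda_1}{k^3}\right)\ll\frac{\omega^2}s\left(\frac{|\zeta|}k+\omega^2\right).
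\end{equation}

Define $\phi_0\in(0,\pi/2)$ by $\tan^2\phi_0=G(x_0)$, so that $\tan\phi_0\asymp\omega$. Put $m:=\lceil\pi/\phi_0\rceil+1$ and $\phi_*:=\pi/(m+\frac12)$. Then $m\geq4$, $m\asymp1/\omega$ and $0<\phi_0-\phi_*\ll\omega^2$. Hence $\tan^2\phi_*\geq(1-O(\omega))\tan^2\phi_0$. Since $G$ vanishes at $\zeta=\sqrt{\Lambda_1}$, there is a point $x_*$, with $0<\zeta_*<\sqrt{\Lambda_1}$, at which $G(x_*)=\tan^2\phi_*$. From $G(x_*)\leq(1-\zeta_*^2/\Lambda_1)\tan^2\phi_0$ we get $\zeta_*\ll k\omega^{3/2}$.

Let $y_*:=x_*+\frac12$. Moving $x$ by at most $3m$ changes $\zeta$ by $O(mv/k)=O(k\omega/s)$. So on $I$, the variable $\zeta$ stays in the allowed range, and $|\zeta|\ll k\omega^{3/2}$ because $1/s\leq\omega^{1/2}$. By \eqref{eq:G} and \eqref{eq:Gprime},
\[
 4q(y)-1=\tan^2\phi_*+O(\omega^{5/2}/s)=\bigl(1+O(\omega^{1/2}/s)\bigr)\tan^2\phi_*\qquad(y\in I).
\]
Define $\phi(y)\in(0,\pi/2)$ by $\tan^2\phi(y)=4q(y)-1$. Then $\pi/\phi(y)=m+\frac12+O(\omega^{-1/2}/s)$, and the error is $O(C_1^{-1/2})$.
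\end{proof}

\subsection{Sturm comparison}

\begin{proposition}\label{prop:sturm}
If $C_1s^{-2}\leq\omega\leq1$, then $E\gg1$.
\end{proposition}

\begin{proof}
Take $m$ and $I$ from Lemma~\ref{lem:window}, and put $\phi_+:=\pi/(m+\frac13)$ and $\phi_-:=\pi/(m+\frac23)$. Let
\[
 r(y):=\frac{B(y)\Psi(y+1)}{M(y)\Psi(y)},\qquad t_j(\phi):=\frac{\sin(j+1)\phi}{2\cos\phi\,\sin j\phi}.
\]
Equation \eqref{eq:difference} reads $r(y)=1-q(y)/r(y-1)$. Likewise $t_1=1$ and $t_j=1-1/(4t_{j-1}\cos^2\phi)$. The map $(r,q)\mapsto1-q/r$ is increasing in $r>0$ and decreasing in $q>0$. We have $0<t_j(\phi_\pm)\leq1$ for $j\leq m-1$, and
\[
 t_{m-1}(\phi_+)=\frac{\sin(\phi_+/3)}{2\cos\phi_+\sin(4\phi_+/3)}\geq\frac18,\qquad
 t_m(\phi_-)=-\frac{\sin(\phi_-/3)}{2\cos\phi_-\sin(2\phi_-/3)}\leq-\frac14 .
\]

We first claim that $\Psi$ has a zero $\xi$ in $[y,y+m+1]$, where $y:=y_*-m-1$. Otherwise $r(y+j)>0$ for $0\leq j\leq m$. Then $r(y+1)<1$, and induction gives $r(y+m)\leq t_m(\phi_-)<0$, a contradiction.

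Put $r_j:=r(\xi+j)$. Lemma~\ref{lem:mesh} and \eqref{eq:difference} give $r_1=1$. By induction, $t_j(\phi_+)\leq r_j\leq t_j(\phi_-)$ for $1\leq j\leq m$. As $q\leq\frac12$ on $I$, we find
\[
 \tfrac18\leq r_{m-1}\leq1,\qquad -3\leq r_m\leq-\tfrac14,\qquad 1\leq r_{m+1}\leq3 .
\]
Hence $\Psi$ has a zero $\xi'\in(\xi+m,\xi+m+1)$, and at both endpoints $y$ of this interval,
\begin{equation}\label{eq:turan}
 \prod_{i=1}^s\left(1-\frac1{(y-\xi_i)^2}\right)=\frac{\Psi(y+1)\Psi(y-1)}{\Psi(y)^2}
 =\frac{r(y)}{r(y-1)}\cdot\frac{M(y)B(y-1)}{B(y)M(y-1)}=O(1).
\end{equation}

Equation \eqref{eq:difference} at $\xi'+1$ shows that $\Psi(\xi'+1)$ and $\Psi(\xi'+2)$ have the same sign. Together with Lemma~\ref{lem:mesh}, this excludes zeros in $(\xi',\xi'+2]$. In the same way there are none in $[\xi'-2,\xi')$.

Suppose that $E<\frac14$. Then one endpoint $y$ satisfies $|y-\xi'|\leq E$. All other zeros are at distance at least $\frac32$ from $y$, and are more than $1$ apart. Since $\prod_{j\geq0}\bigl(1-(j+\frac32)^{-2}\bigr)=\frac13$, the left side of \eqref{eq:turan} has absolute value at least $(E^{-2}-1)/9$. Therefore $E\gg1$.
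\end{proof}

\section{Widely spaced zeros}\label{sec:hermite}

In this section we bound $\Delta$ when $\sigma$ is large compared with $s^2$, by comparing $J$ with the Jacobi matrix of the Hermite polynomials. We then deal with bounded $s$ and $\sigma$.

\subsection{Hermite zeros}

Let $X$ be the symmetric tridiagonal matrix with zero diagonal and off-diagonal $\sqrt1,\dots,\sqrt{s-1}$, and let $N:=\operatorname{diag}(0,1,\dots,s-1)$. The eigenvalues $\eta_1<\dots<\eta_s$ of $X$ are the zeros of
\[
 \He_s(x)=\sum_j(-1)^j\binom s{2j}(2j-1)!!\,x^{s-2j}.
\]
The function $f=e^{-x^2/4}\He_s(x)$ solves $f''+(s+\frac12-\frac{x^2}4)f=0$. By Sturm's theorem, the $\eta_i$ are at least $2/\sqrt s$ apart, and every point of $[-2,2]$ is within $O(s^{-1/2})$ of one of them.

Let $n:=\lfloor s/2\rfloor$, and let $\theta_1<\dots<\theta_n$ be the positive zeros. The numbers $\theta_l^2/2$ are the zeros of one of the Laguerre polynomials $L_n^{(\pm1/2)}$. We use the following result, which goes back to Schur \cite{Schur} and is proved for all $n$ by Laishram \cite{Laishram}; see also \cite[Theorem 2]{LNS}.

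\begin{theorem}\label{thm:galois}
The Galois group of $\Q(\theta_1^2,\dots,\theta_n^2)$ over $\Q$ permutes $\theta_1^2,\dots,\theta_n^2$ as the full symmetric group.
\end{theorem}

\begin{lemma}\label{lem:hermite}
\leavevmode
\begin{enumerate}
\item If $e$ is a unit eigenvector of $X$ with eigenvalue $\eta$, then $\langle Ne,e\rangle=(\eta^2+2s-2)/6$.
\item For every $s\geq5$ and every real $t$ with $|t|\leq1$, we have $\max_{i,j}\dz{t(\eta_i^2-\eta_j^2)/3}\gg|t|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $e=(e_0,\dots,e_{s-1})$, $e_{-1}=e_s=0$ and $c_j:=\sqrt j\,e_{j-1}e_j$. The equation $\eta e_j=\sqrt{j+1}\,e_{j+1}+\sqrt j\,e_{j-1}$ gives
\[
 c_{j+1}+c_j=\eta e_j^2,\qquad \eta(c_{j+1}-c_j)=(j+1)e_{j+1}^2-je_{j-1}^2\qquad(0\leq j<s).
\]
The first relation yields $\sum_jc_j=\eta/2$. Multiplying the second by $j-s$ and summing yields $-\eta^2/2=\sum_j(s-1-3j)e_j^2$.

(ii) For all large $s$, some $(\eta_i^2-\eta_j^2)/3$ lies in $[\frac14,\frac12]$, which suffices. Each of the finitely many remaining $s\geq5$ has two such differences $d_1,d_2$ with irrational ratio. Indeed, for $s=5$ the squares are $0$ and $5\pm\sqrt{10}$. For $s\geq6$, the number $(\theta_3^2-\theta_1^2)/(\theta_2^2-\theta_1^2)>1$ is conjugate to its reciprocal by Theorem~\ref{thm:galois}. The function $\max(\dz{td_1},\dz{td_2})/|t|$ is then continuous and positive for $t\neq0$, and constant near $0$.
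\end{proof}

\subsection{Sums of opposite zeros}

For fixed $s$, the main term below is due to Bannai \cite{Bannai}. We need the error to be uniform in $s$ and proportional to $\tau$.

\begin{lemma}\label{lem:sums}
If $\sigma/s^2$ exceeds a suitable absolute constant, then $|\xi_i-a_0|\ll\sigma\sqrt s$ and
\[
 \xi_i+\xi_{s+1-i}=2a_0-\frac\tau3(\eta_i^2+2s-2)+O\!\left(\frac{|\tau|s^4}{\sigma^2}\right)\qquad(1\leq i\leq s).
\]
\end{lemma}

\begin{proof}
Write $J=a_0I+D+W$, where $D$ is diagonal and $W$ has zero diagonal. By \eqref{eq:recurrence}, $a_j-a_0=-\tau j(1+O(s/v))$ and $\beta_j=j\sigma^2(1+O(s/k))$ for $j<s$. Since $\sigma^2\leq k$, in operator norm
\[
 \|D\|\ll|\tau|s,\qquad\|D+\tau N\|\ll|\tau|s^2/\sigma^2,\qquad\|W-\sigma X\|\ll s^{3/2}/\sigma .
\]
As $\|X\|\leq2\sqrt s$, the first claim follows. Moreover, the eigenvalues of $W$ are at least $g:=\sigma/\sqrt s$ apart. The $i$-th unit eigenvectors $e$ of $W$ and $e^0$ of $X$, with suitable signs, satisfy $\|e-e^0\|\ll\|W-\sigma X\|/g\ll s^2/\sigma^2$.

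For complex $z$ with $|z|\,\|D\|\leq g/4$, the matrix $W+zD$ has exactly one eigenvalue $\lambda_i(z)$ within $g/4$ of the $i$-th eigenvalue of $W$. It is holomorphic in $z$. Since $\|D\|\leq g/8$, Cauchy's estimates give
\[
 \lambda_i(1)-\lambda_i(-1)=2\lambda_i'(0)+O(\|D\|^3/g^2)=2\langle De,e\rangle+O(|\tau|s^4/\sigma^2).
\]
Here $\langle De,e\rangle=-\tau\langle Ne^0,e^0\rangle+O(|\tau|s^3/\sigma^2)$, and Lemma~\ref{lem:hermite}(i) evaluates the main term. Finally, conjugation by $\operatorname{diag}((-1)^j)$ takes $W+D$ to $-(W-D)$. So $\xi_i=a_0+\lambda_i(1)$ and $\xi_{s+1-i}=a_0-\lambda_i(-1)$.
\end{proof}

\begin{proposition}\label{prop:wide}
There is an absolute constant $C_2$ such that, if $s\geq5$ and $\sigma\geq C_2s^2$, then
\[
 \Delta\gg v^{-5/2}+u^2/(sv^3).
\]
\end{proposition}

\begin{proof}
The difference of two sums $\xi_i+\xi_{s+1-i}$ is within $2E$ of an integer. For large $C_2$, Lemmas~\ref{lem:hermite}(ii) and~\ref{lem:sums} therefore give $E\gg|\tau|$. By Proposition~\ref{prop:gap}, $\Delta\gg|u^2-1|/(sv^3)$. It now suffices to prove $\Delta\gg v^{-5/2}$. Note that $v\geq C_2^2s^4$.

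If $s|u^2-1|\geq v/4$, then $\Delta\gg s^{-2}v^{-2}\gg v^{-5/2}$.

If $0<s|u^2-1|<v/4$, the last term of \eqref{eq:trace} has absolute value between $s/v$ and $\frac12$. Hence $4E\geq s/v$, and $\Delta\gg v^{-2}$.

If $u=1$, then every $a_j$ equals $a_0=(k+1)/2$, and $\kappa_j=((v-2j)^2-1)/4$. By \eqref{eq:recurrence},
\[
 8\sum_i(\xi_i-a_0)^2=16\sum_{j=1}^{s-1}\beta_j
 =\sum_{j=1}^{s-1}j(v-j+1)-\sum_{j=1}^{s-1}\frac{3j(v-j+1)}{(v-2j)(v-2j+2)} .
\]
The last sum is $\asymp s^2/v$, and is less than $\frac12$. Rounding each $\xi_i$ to a nearest integer turns the left side into an integer, and changes it by $O(E\sigma\sqrt s)$. So $E\gg s^{3/2}v^{-3/2}$, and $\Delta\gg v^{-5/2}$.
\end{proof}

\subsection{Bounded $s$ and $\sigma$}

The next lemma is a quantitative form of the argument with the second coefficient in \cite[Section 3.2]{DS}.

\begin{lemma}\label{lem:bounded}
Fix $s\geq2$ and $C>0$. If $\omega\leq1$, $\sigma\leq C$ and $v$ is sufficiently large, then $\Delta\gg_{s,C}v^{-1/2}$.
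\end{lemma}

\begin{proof}
Constants may depend on $s$ and $C$. The hypotheses give $k\asymp\sqrt v$. So the coefficients $\alpha_i$ in \eqref{eq:wilson} are bounded, and so are the zeros $k-\xi_i$. We have $\alpha_1=sz$ and $\alpha_2=\binom s2zz'$, where
\[
 z:=\frac{(k-s)(k-s+1)}{v-2s+1}\asymp1,\qquad z':=\frac{(k-s+1)(k-s+2)}{v-2s+2}=z\Bigl(1+\frac2k+O(v^{-1})\Bigr).
\]
Thus $2s\alpha_2-(s-1)\alpha_1^2=s^2(s-1)z(z'-z)\asymp v^{-1/2}$. The left side is a fixed polynomial with integer coefficients in the $k-\xi_i$, so it lies within $O(E)$ of an integer. Hence $E\gg v^{-1/2}$, and Proposition~\ref{prop:gap} applies.
\end{proof}

\section{The exact exponent for fixed $s$}\label{sec:fixed}

This section determines how small $\Delta$ can be for a fixed $s\geq4$. All implied constants may depend on $s$. Recall that $n=\lfloor s/2\rfloor$, so $2\gamma=1/(n-1)$.

\subsection{Expansion and linear independence}

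We need one more term in Bannai's expansion of the zeros.

\begin{lemma}\label{lem:expansion}
Fix $s\geq2$ and put $\rho:=\kappa/v^2\in(0,\frac14]$. There are polynomials $c_i$ with real algebraic coefficients such that, as $\sigma\to\infty$ and uniformly in $\rho$,
\[
 \xi_i=a_0+\sigma\eta_i-\frac{1-4\rho}6(\eta_i^2+2s-2)+\frac{c_i(\rho)}\sigma+O(\sigma^{-2}).
\]
\end{lemma}

\begin{proof}
Put $z:=1/\sigma$. Then $1/v=\rho^2z^2$, $\kappa_j/\kappa=1-j\rho z^2+j^2\rho^3z^4$ and $\tau=1-4\rho-\rho^4z^4$. So \eqref{eq:recurrence} gives
\[
 z(J-a_0I)=X-z(1-4\rho)N+z^2Y(\rho)+O(z^3),
\]
where the entries of $Y$ are polynomials with real algebraic coefficients. The eigenvalues of $X$ are simple, and its eigenvalues and unit eigenvectors are real algebraic. Second order perturbation theory and Lemma~\ref{lem:hermite}(i) give the result.
\end{proof}

The proof of the next lemma uses ramification at a prime between $s/2$ and $s$, in the manner of Schur \cite{Schur}.

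\begin{lemma}\label{lem:independent}
If $s\geq6$, then $\theta_1,\dots,\theta_n$ are linearly independent over $\Q$. If $s\in\{4,5\}$, then $\theta_2/\theta_1$ has degree $4$.
\end{lemma}

\begin{proof}
For $s=4$ and $s=5$ the ratio is $\sqrt2+\sqrt3$ and $(\sqrt6+\sqrt{15})/3$, respectively. Let $s\geq6$. The Galois group $\Gamma$ of $\He_s$ acts on the $\theta_i$ by signed permutations, and preserves the space $R\subsetneq\Q^n$ of linear relations among them. By Theorem~\ref{thm:galois}, every permutation occurs.

Let $s=6$ and suppose that $R\neq0$. Then $R$ or $R^\perp$ is an invariant line, so it is spanned by a vector with entries $\pm1$. As the $\theta_i$ are distinct, this line is $R$, and $\theta_3=\theta_1+\theta_2$. This implies $(\sum\theta_i^2)^2=2\sum\theta_i^4$. But $\He_6=x^6-15x^4+45x^2-15$ gives $\sum\theta_i^2=15$ and $\sum\theta_i^4=135$, a contradiction.

Let $s\geq7$. By Bertrand's postulate there is a prime $p$ with $s/2<p\leq s-2$. Let $H$ be $\He_s$ for even $s$, and $\He_s/x$ for odd $s$. Put $2l:=p+1$ or $2l:=p-1$, respectively, so that $0<l<n$. The explicit coefficients and Lucas' theorem give $\He_s\equiv x^p\He_{s-p}\pmod p$. The discriminant $\prod_{j\leq s-p}j^j$ of $\He_{s-p}$ is prime to $p$. Hence $H\equiv x^{2l}H_1\pmod p$, where $H_1$ is separable modulo $p$ and $H_1(0)\not\equiv0$. Also, $|H(0)|$ is the product of the odd numbers up to $s$, which is divisible by $p$ exactly once.

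By Hensel's lemma, over the maximal unramified extension of $\Q_p$ the polynomial $H$ is a product of linear factors and an even Eisenstein polynomial of degree $2l$. As $p\nmid2l$, a root of the latter generates a cyclic extension of degree $2l$. The automorphism that negates this root negates all its conjugates, because the group is abelian. So $\Gamma$ contains an element that negates exactly $l$ of the $\theta_i$ and fixes the others.

By conjugation, for any $i\neq j$, some element of $\Gamma$ only changes signs, fixes $\theta_i$ and negates $\theta_j$. A nonzero relation involves at least two indices $i,j$. Adding to it its image under such an element gives a nonzero relation with smaller support. Therefore $R=0$.
\end{proof}

\subsection{The lower bound}

We use two theorems of Schmidt \cite[Chapter VI]{Schmidt}. Let $\delta>0$.
\begin{enumerate}[label=(S\arabic*)]
\item If $1,\vartheta_1,\dots,\vartheta_d$ are real algebraic numbers, linearly independent over $\Q$, then only finitely many positive integers $q$ satisfy $\max_l\dz{q\vartheta_l}<q^{-1/d-\delta}$.
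\item If $L_1,\dots,L_d$ are linearly independent linear forms in $d$ variables with algebraic coefficients, then the solutions $\mathbf x\in\Z^d$ of $|L_1(\mathbf x)\cdots L_d(\mathbf x)|<\|\mathbf x\|^{-\delta}$ lie in finitely many proper subspaces of $\Q^d$.
\end{enumerate}

\begin{proposition}\label{prop:lower}
Let $s\geq4$ and $0<\varepsilon\leq\frac14$. Only finitely many pairs $(v,k)$ satisfy $\Delta\leq v^{-1-\gamma-\varepsilon}$.
\end{proposition}

\begin{proof}
Suppose that there is an infinite sequence of such pairs. Along it, $\omega\leq1$ by Lemma~\ref{lem:derived}, and then $\sigma\to\infty$ by Lemma~\ref{lem:bounded}. Proposition~\ref{prop:gap} and $v\geq\sigma^2$ give $E\ll\sigma^{-2\gamma-2\varepsilon}$. Let $p_l$ be the integer nearest to the difference of the two zeros of $\Psi$ that correspond to $\theta_l$ and $-\theta_l$. By Lemma~\ref{lem:expansion},
\begin{equation}\label{eq:pl}
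 p_l=2\sigma\theta_l+\frac{d_l(\rho)}\sigma+O(\sigma^{-2\gamma-2\varepsilon})\qquad(1\leq l\leq n),
\end{equation}
where the $d_l$ are polynomials with real algebraic coefficients.

If $n\geq3$, then $2\gamma+2\varepsilon\leq1$. Hence $\dz{p_1\theta_l/\theta_1}\ll p_1^{-1/(n-1)-2\varepsilon}$ for $2\leq l\leq n$, while $p_1\to\infty$. This contradicts (S1) and Lemma~\ref{lem:independent}.

Let $n=2$, so that $2\gamma=1$. Comparing sums of opposite zeros in Lemma~\ref{lem:expansion}, we see that $(1-4\rho)(\theta_2^2-\theta_1^2)/3$ is within $O(1/\sigma)$ of an integer. On a subsequence, therefore, $\rho=\rho_0+O(1/\sigma)$ for a fixed algebraic $\rho_0$. Put $p:=p_2$, $q:=p_1$ and $\vartheta:=\theta_2/\theta_1$. Then \eqref{eq:pl} gives
\[
 q(p-\vartheta q)=\chi+O(q^{-2\varepsilon}),\qquad\chi:=2\theta_1\bigl(d_2(\rho_0)-\vartheta d_1(\rho_0)\bigr).
\]
At $\mathbf x=(p^2,pq,q^2,1)$, the independent forms
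\[
 x_1-2\vartheta x_2+\vartheta^2x_3,\qquad x_2-\vartheta x_3-\chi x_4,\qquad x_3,\qquad x_4
\]
have product $O(q^{-2}\cdot q^{-2\varepsilon}\cdot q^2)=O(\|\mathbf x\|^{-\varepsilon})$. By (S2), infinitely many of these points satisfy one nontrivial relation $b_1p^2+b_2pq+b_3q^2+b_4=0$ over $\Q$. Dividing by $q^2$ and passing to the limit gives $b_1\vartheta^2+b_2\vartheta+b_3=0$. As $\vartheta$ has degree $4$, we get $b_1=b_2=b_3=0$, and then $b_4=0$. This is a contradiction.
\end{proof}

\subsection{Feasible measures with a small gap}

\begin{proposition}\label{prop:upper}
Let $s\geq4$. For infinitely many $v\equiv3\pmod4$, with $k=(v-1)/2$, we have $\Delta\ll v^{-1-\gamma}$.
\end{proposition}

\begin{proof}
For such $v$ and $k$, $a_0=(v+1)/4$ is an integer, $1-4\rho=v^{-2}$, and $\sigma=(v^2-1)/(4v^{3/2})$. Consecutive values of $\sigma$ differ by $O(1/\sigma)$. Dirichlet's theorem provides infinitely many $q$ with $\dz{q\theta_l/\theta_1}\leq q^{-1/(n-1)}$ for all $l$. For each large such $q$, choose $v$ with $\sigma=q/\theta_1+O(1/q)$. By Lemma~\ref{lem:expansion},
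\[
 \xi_i=y_i+\epsilon_i,\qquad y_i\in\Z,\qquad|\epsilon_i|\leq\epsilon:=Cv^{-\gamma},
\]
for a constant $C=C(s)$. We have $y_i=v/4+O(\sigma)$, and $|y_i-y_j|\asymp\sigma\asymp\sqrt v$ for $i\neq j$. By \eqref{eq:sumone}, $h_i\geq h=(\kappa/v)\beta_1\cdots\beta_{s-1}\asymp v\sigma^{2s-2}$. So \eqref{eq:weights} gives $w_i\gg1$ for $i\geq1$. Also $\sum_{i\geq0}w_i=1$.

Let $[y]$ denote the unit mass at $y$, and put
\[
 \nu':=w_0[0]+\sum_{i=1}^sw_i\Bigl(\bigl(\epsilon-\tfrac{\epsilon_i}2\bigr)[y_i-1]+(1-2\epsilon)[y_i]+\bigl(\epsilon+\tfrac{\epsilon_i}2\bigr)[y_i+1]\Bigr).
\]
The $i$-th bracket is a probability measure with mean $\xi_i$ and variance at most $2\epsilon$. By \eqref{eq:radau} and Taylor's formula, for $\deg f\leq2s$,
\[
 |\mu(f)-\nu'(f)|\leq\epsilon\max\bigl\{|f''(x)|:x\in\textstyle\bigcup_i[y_i-1,y_i+1]\bigr\}.
\]
Let $T$ consist of the $2s+1$ points $0$, $y_i$ and $y_i+1$, and let $\ell_y$, for $y\in T$, be the Lagrange basis on $T$. The signed measure
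\[
 \nu:=\nu'+\sum_{y\in T}\bigl(\mu(\ell_y)-\nu'(\ell_y)\bigr)[y]
\]
agrees with $\mu$ up to degree $2s$.

For $y\neq0$, the denominator of $\ell_y$ has absolute value $\asymp v\sigma^{2s-2}$, and on the intervals above its numerator has second derivative $O(v\sigma^{2s-3})$. The correction at $y$ is thus $O(\epsilon/\sigma)$, whereas $\nu'_y\gg\epsilon$. For $y=0$, the denominator is $\asymp v^{2s}$ and the second derivative of the numerator is $O(\sigma^{2s-2})$. So for large $v$, $\nu$ is a probability measure with
\[
 \nu_0=w_0+O(\epsilon v^{-s-1})=w_0\bigl(1+O(v^{-1-\gamma})\bigr).
\]

It remains to check that $\nu(Q_j)\geq0$ for $2s<j\leq k$. For these $j$ we have $Q_j(0)=\binom vj\frac{v-2j+1}{v-j+1}\gg v^{2s+1}$. At the nonzero points $y$ of the support of $\nu$, Stirling's formula gives $\mu_y\gg v^{-1/2}$. Since $\mu_yQ_j(y)^2\leq Q_j(0)$,
\[
 \nu(Q_j)\geq Q_j(0)^{1/2}\bigl(\nu_0Q_j(0)^{1/2}-O(v^{1/4})\bigr).
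\]
This is positive for large $v$, because $\nu_0Q_j(0)^{1/2}\gg v^{1/2}$. Hence $\nu$ is feasible.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

Small values of $s$ require one more estimate. It uses the complement of the projection onto polynomials of degree at most $s$, as Glazyrin and Nozaki \cite{GN} do on the sphere, following Mimura.

\begin{proposition}\label{prop:rank}
Fix $s\geq2$. A nontrivial $2s$-design that is not tight has $b-\binom vs\gg_sv^{(s-1)/2}$.
\end{proposition}

\begin{proof}
Put $d:=b-\binom vs>0$. The function $K_s(|U\setminus U'|)$ is the reproducing kernel of the polynomials of degree at most $s$ on $k$-subsets \cite{Delsarte}. A $2s$-design averages products of two such polynomials exactly. So the matrix $\Pi:=\bigl(K_s(|U\setminus U'|)/b\bigr)$, indexed by the blocks, is an orthogonal projection. Then $I-\Pi$ is positive semidefinite with constant diagonal $d/b$. Hence $|K_s(y)|\leq d$ for every value $y=|U\setminus U'|$ at an off-diagonal position.

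If a block is repeated, then $d\geq K_s(0)=\binom vs$, and we are done. Otherwise at least $s+1$ values $y$ occur, since a family of $k$-sets with at most $s$ intersection sizes has at most $\binom vs$ members \cite{RW}. One of these values is at distance at least $\frac12$ from every $\xi_i$. Put $\sigma_1:=\max(1,\sigma)$. For large $\sigma$ the zeros are $\gg_s\sigma$ apart by Lemma~\ref{lem:expansion}, so in all cases $|\Psi(y)|\gg_s\sigma_1^{s-1}$. Since $|\Psi(0)|\leq k^s\leq(2\sigma_1\sqrt v)^s$,
\[
 d\geq\binom vs\frac{|\Psi(y)|}{|\Psi(0)|}\gg_s\frac{v^{s/2}}{\sigma_1}\gg v^{(s-1)/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By Theorem~\ref{thm:xiang}, the design is not tight. If $s\leq4$, Proposition~\ref{prop:rank} gives $b/\binom vs-1\gg v^{-(s+1)/2}\geq v^{-5/2}$.

Let $s\geq5$. We must show that $b/\binom vs-1\gg v^{-5/2}+u^2/(sv^3)$. By \eqref{eq:delsarte} it is enough to bound $\Delta$. Note that $v^{-5/2}+u^2/(sv^3)\leq2/(sv)$. There are four cases.

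\smallskip
\noindent\textbf{Case 1}: $\omega>1$. Lemma~\ref{lem:derived} gives $\Delta>1/v$.

\smallskip
\noindent\textbf{Case 2}: $C_1s^{-2}\leq\omega\leq1$. Propositions~\ref{prop:sturm} and~\ref{prop:gap} give $\Delta\gg1/(sv)$.

\smallskip
\noindent\textbf{Case 3}: $\sigma\geq C_2s^2$. Proposition~\ref{prop:wide} gives the required bound.

\smallskip
\noindent\textbf{Case 4}: $\omega\leq1$, $\omega<C_1s^{-2}$ and $\sigma<C_2s^2$. Then $\sqrt s\ll\sigma\omega<C_1C_2$. So $s$, and with it $\sigma$, is bounded by an absolute constant. By Lemma~\ref{lem:bounded}, $\Delta\gg v^{-1/2}$ unless $v$ is bounded too. For the finitely many remaining pairs $(s,v)$, the inequality $b\geq\binom vs+1$ suffices once $c$ is small enough.

\smallskip
None of these steps uses Schmidt's theorems, and every constant in them is effective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We have $L(s,v,k)-\binom vs=\Delta\binom vs\asymp_s\Delta v^s$. Part (i) follows from \eqref{eq:delsarte} and Proposition~\ref{prop:lower}, applied with $\min(\varepsilon/2,1/4)$ in place of $\varepsilon$. Part (ii) is Proposition~\ref{prop:upper}.
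\end{proof}

\end{document}
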